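\documentclass[a4paper,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm,enumitem,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ws}{\wedge_\star}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \textit{#2}\medskip}

\begin{document}

\title{Topological and Einstein sectors of noncommutative self-dual gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the twist-deformed Palatini-Holst theory of de Cesare, Sakellariadou and Vitale without assuming any relation between its two tetrads. At the self-dual value $\beta=-i$ of the Barbero-Immirzi parameter, and for an open dense set of tetrad pairs, the model is shown to be a BF theory to all orders in the deformation parameter $\theta$. This sector has no local degrees of freedom, and we give its general solution. In the commutative limit, every real solution whose Weyl-type curvature is not nilpotent has proportional tetrads and is a vacuum solution of general relativity, with torsion and non-metricity that are pure gauge. We then solve all the field equations to first order in $\theta$, for an arbitrary Abelian twist, around Einstein metrics with invertible self-dual Weyl tensor. For $\beta=-i$ local solutions always exist, but their tetrads can be real only if the twist obeys an explicit algebraic condition, which fails for generic twists of rank two. For real $\beta$, real local solutions exist for analytic data under a condition on the Weyl eigenvalues alone. The Schwarzschild solution with radial-polar noncommutativity is worked out in closed form.
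\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Local Lorentz invariance is difficult to combine with a noncommutative spacetime unless the field content of gravity is changed. In the first-order models of Chamseddine \cite{chamseddine} and of Aschieri and Castellani \cite{AC}, the gauge group becomes $\mathrm{GL}(2,\C)$ and the tetrad $e^I$ acquires a partner $\tilde e^I$. De Cesare, Sakellariadou and Vitale \cite{dSV} added a Holst term and proposed to regard the new fields as physical. They found that for $\beta=-i$ only the self-dual half of the connection enters the action. Two questions decide the physical content of such a model: what the new fields do at $\theta=0$, and whether the solutions of general relativity survive at $\theta\neq0$.

Both have been answered only in special cases. In Ref.~\cite{dSV} the commutative limit was analysed under the no-shear assumption $\tilde e^I=\Omega\,\Lambda^I{}_Je^J$, with $\Lambda^I{}_J$ a Lorentz transformation, and was found to allow for torsion and non-metricity in vacuo. At first order in $\theta$ the connection equations were treated in one example, but not the equations for the tetrads. More recently, the homogeneous and isotropic solutions of the commutative limit were obtained in Ref.~\cite{dSS}; they contain arbitrary functions of time. A related commutative model, with two tetrads and one real Lorentz connection, was studied by Alexandrov and Speziale \cite{AS}. It has eight degrees of freedom, although its linearization around proportional tetrads is that of general relativity.

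On the noncommutative side, vacuum metrics are known to remain undeformed in the metric formulation when the twist is built in part from Killing vectors \cite{OS,ACsol}. For other twists one often deforms the tetrad by the Seiberg-Witten map, most recently in Ref.~\cite{QDE}. However, the fields obtained in this way from Schwarzschild and other vacuum solutions violate the equations of Ref.~\cite{AC} at first order \cite{ADE,DEFV}, and Ref.~\cite{DEFV} left the existence of solutions as an open problem. A family of first-order solutions was later found under additional assumptions on torsion and self-duality \cite{DEV}.

In this paper we drop the no-shear assumption and keep all the field equations. Our starting point is that the self-dual action depends on the 32 components of the tetrads only through a two-form $B$ with 24 components. For generic tetrads $B$ is unconstrained, so the theory is topological, and we solve it to all orders in $\theta$. Gravitational dynamics can therefore occur only for special pairs of tetrads. For real fields at $\theta=0$, we show that the field equations force the tetrads to be proportional and the metric to be Einstein, unless the curvature is nilpotent.

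We then turn to the deformations of Einstein metrics. At first order the problem reduces to one algebraic equation and two equations of Maxwell type. For $\beta=-i$ we solve them for any twist and find a pointwise obstruction to the reality of the tetrads. For real $\beta$, which includes the model of Ref.~\cite{AC}, we construct real local solutions. This answers the question of Ref.~\cite{DEFV} at first order for a large class of backgrounds, Schwarzschild among them.

Section~\ref{sec:chiral} rewrites the model in terms of $2\times2$ matrices. The topological sector is solved in Section~\ref{sec:top}, and the real commutative solutions are discussed in Section~\ref{sec:comm}. Section~\ref{sec:pert} deals with the first order in $\theta$, and Section~\ref{sec:concl} contains our conclusions. The source terms of the first-order equations are computed in an Appendix.

\medskip
\noindent{\sl Notation and Conventions.}
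The signature is $(+,-,-,-)$. We write $\sigma_\mu=(1,\sigma_i)$, with $\sigma_i$ the Pauli matrices; indices $i,j,l,m,n$ run from 1 to 3. For a $2\times2$ matrix, $\bar Z=\tr Z-Z$ is the adjugate, while $*$ and $\dagger$ denote complex and Hermitian conjugation. A matrix-valued form proportional to the identity is called scalar. The twist is specified by commuting real vector fields $X_\alpha$ and a real constant antisymmetric matrix $\theta^{\alpha\beta}$. The deformed wedge product is
\be
P\ws R=P\wedge R+\{P,R\}+O(\theta^2)~,\qquad
\{P,R\}=\frac i2\,\theta^{\alpha\beta}\cL_\alpha P\wedge\cL_\beta R~,
\ee
where $\cL_\alpha$ is the Lie derivative along $X_\alpha$. It is associative, obeys the Leibniz rule for $\de$, and under the integral sign $P\ws R$ may be replaced by $P\wedge R$ \cite{AC}. Fields are formal power series in the overall scale of $\theta^{\alpha\beta}$, with smooth coefficients. For forms of degrees $p$ and $r$,
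\be\label{barrules}
\overline{P\wedge R}=(-1)^{pr}\bar R\wedge\bar P~,\qquad
\overline{\{P,R\}}=-(-1)^{pr}\{\bar R,\bar P\}~.
\ee

\section{The model in chiral variables}\label{sec:chiral}

\subsection{Action principle and equations of motion}

The fields of Ref.~\cite{dSV} are the bitetrad ${\bm e}=e^I\gamma_I+\tilde e^I\gamma_I\gamma_5$ and a connection ${\bm\omega}$ commuting with $\gamma_5$, with curvature ${\bm F}=\de{\bm\omega}-i{\bm\omega}\ws{\bm\omega}$. The action is
\be\label{action}
S=\frac{i}{32\pi G}\int\Tr\Big[{\bm e}\ws{\bm e}\ws\Big(-i{\bm F}\gamma_5+\frac1\beta{\bm F}\Big)\Big]
+ic_1\int\Tr\big[{\bm e}\ws{\bm e}\ws{\bm e}\ws{\bm e}\,\gamma_5\big]~.
\ee
We have included the quartic interaction with real coupling $c_1$. The other single-trace interaction listed in Ref.~\cite{dSV} vanishes by graded cyclicity, and we do not consider double traces.

In the chiral representation, $\gamma_5=\diag(-1,1)$ and
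\be
{\bm e}=\begin{pmatrix}0&U\\V&0\end{pmatrix},\qquad
-i{\bm\omega}=\begin{pmatrix}A&0\\0&A'\end{pmatrix},\qquad
U=u^I\sigma_I~,\quad \bar V=v^I\sigma_I~,
\ee
with $u^I=e^I+\tilde e^I$ and $v^I=e^I-\tilde e^I$. Throughout, $u^I$ and $v^I$ are assumed to be coframes at $\theta=0$, and we refer to them as the tetrads. The Weyl one-form of Ref.~\cite{dSV} is $w=\tr A$. We define
\be
B=U\ws V~,\qquad F=\de A+A\ws A~,\qquad \cG=F+\lambda B~,\qquad\lambda=64\pi Gc_1~,
\ee
and denote by $D$ the covariant exterior derivative $\de+[A,\,\cdot\,]_\star$. Then
\be
S=-\frac{i}{32\pi G}\Big[\Big(1-\frac i\beta\Big)I[U,V,A]-\Big(1+\frac i\beta\Big)I[V,U,A']\Big]~,
\ee
where
\be\label{BF}
I[U,V,A]=\int\tr\Big(B\ws F+\frac\lambda2\,B\ws B\Big)~,\qquad
\delta I=\int\tr\big(\delta B\ws\cG-DB\ws\delta A\big)~.
\ee
For $\beta=-i$ only the first term survives, and the equations of motion are
\be\label{eom}
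\cG\ws U=0~,\qquad V\ws\cG=0~,\qquad DB=0~.
\ee
The last of these and the Bianchi identity imply $D\cG=0$.

When $\beta$ is real, or $1/\beta=0$, we adopt the reality conditions of Ref.~\cite{AC}: $U$ and $V$ are Hermitian, and $A'=-A^\dagger$. The action is then proportional to $\mathrm{Im}(c\,I[U,V,A])$, with $c=1-i/\beta$, and its equations of motion are
\be\label{eomreal}
c\,\cG\ws U\ \text{ and }\ c\,V\ws\cG\ \text{ are Hermitian}~,\qquad DB=0~.
\ee
This case will only be considered in Sections~\ref{sec:realbeta} and \ref{sec:schw}.

\subsection{Algebraic structure of the tetrad equations}\label{sec:alg}

Let $E=E^I\sigma_I$ be any coframe, possibly complex. We introduce the forms
\be
\Sigma^i_\pm=E^0\wedge E^i\pm\frac i2\varepsilon_{ijl}E^j\wedge E^l~,\qquad
\eta=i\Big(E^1\wedge E^2\wedge E^3+\frac12\varepsilon_{ijl}\,\sigma_i\,E^0\wedge E^j\wedge E^l\Big)~.
\ee
The $\Sigma^i_+$ span the space $\Lambda_+(E)$ of self-dual two-forms, and the $\Sigma^i_-$ span the anti self-dual ones. Using $\sigma_i\sigma_j=\delta_{ij}+i\varepsilon_{ijl}\sigma_l$ one finds
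\be\label{ident}
E\wedge\bar E=-2\sigma_i\Sigma^i_+~,\qquad
\Sigma^j_+\wedge E=\sigma_j\eta~,\qquad
\Sigma^j_-\wedge E=-\eta\,\sigma_j~.
\ee
The four entries of $E$ are linearly independent, and so are those of $\eta$. Hence matrix-valued one-forms and three-forms have unique expansions
\be
Q=Q^{\mu\nu}\sigma_\mu E\sigma_\nu~,\qquad Y=Y^{\mu\nu}\sigma_\mu\eta\,\sigma_\nu~.
\ee
The spatial block $q=(Q^{ij})$ is the symmetric traceless part of $Q$ relative to $E$; we call it the shear. The antisymmetric part is given by
\be\label{Kdef}
Q\wedge\bar E-E\wedge\bar Q=\tr(Q\wedge\bar E)=-4Q^{j0}\Sigma^j_+-4Q^{0j}\Sigma^j_-~.
\ee
If $E$ is real, then $\eta^\dagger=-\eta$. In this case $Q$ is Hermitian if and only if the $4\times4$ matrix $Q^{\mu\nu}$ is Hermitian, and $Y$ is Hermitian if and only if $Y^{\mu\nu}$ is anti-Hermitian.

Consider now the equation $\cG\wedge E=0$. Writing $\cG=P_j\Sigma^j_++R_j\Sigma^j_-$ with matrix coefficients, we get from Eq.~(\ref{ident}) the conditions $R_j=0$ and $P_j\sigma_j=0$. This has three consequences.
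\begin{enumerate}[label=\roman*)]
\item All entries of $\cG$ belong to $\Lambda_+(E)$.
\item A traceless $\cG$ solves the equation if and only if
\be\label{Psi}
\cG=\Psi_{ij}\,\sigma_i\Sigma^j_+~,\qquad \Psi=\Psi^T~,\qquad\tr\Psi=0~.
\ee
\item For such a $\cG$ we have $\cG\sigma_i=2\Psi_{ij}\Sigma^j_+-\sigma_i\cG$. Therefore, for any one-form $Q$,
\be\label{GQ}
\cG\wedge Q=2\,\Psi_{ji}Q^{i\nu}\,\sigma_j\eta\,\sigma_\nu~.
\ee
\end{enumerate}

\section{The topological sector}\label{sec:top}

In this section the fields are complex and $\beta=-i$. A subscript $n$ denotes the term of order $\theta^n$.

\subsection{Transverse tetrads}

We call the tetrads \emph{transverse} if
\be\label{transv}
\Lambda_+(U_0)\cap\Lambda_+(\bar V_0)=\{0\}
\ee
at each point. These are two three-dimensional subspaces of a six-dimensional space, so the condition is that a certain polynomial does not vanish. For example, if $v^I=a_Iu^I$ (no sum), the anti self-dual part of $\Sigma^1_+(\bar V)$ with respect to $U$ is $\frac12(a_0a_1-a_2a_3)\Sigma^1_-(U)$, and cyclically. Transversality then means $a_0a_1\neq a_2a_3$, together with the cyclic conditions. The polynomial is thus not identically zero, and transverse pairs are open and dense among both real and complex pairs. They include the cosmological ansatz of Ref.~\cite{dSS} whenever its two light cones differ, since there $a_0\neq a_1=a_2=a_3$.

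The adjugate of $V_0\wedge\cG=0$ is $\bar\cG\wedge\bar V_0=0$. Applying property i) to both tetrads, we find that for a transverse pair
\be\label{inj}
\cG\wedge U_0=0~,\quad V_0\wedge\cG=0\qquad\Longrightarrow\qquad\cG=0~.
\ee
Under the pairing $\tr(\delta B\wedge\cG)$, this says that the transpose of
\be
L(\delta U,\delta V)=\delta U\wedge V_0+U_0\wedge\delta V
\ee
is injective. Hence $L$ is onto. It has a smooth pointwise right inverse $\cR$, and its kernel has dimension $32-24=8$.

\subsection{Solutions to all orders in $\theta$}

Take a solution of Eqs.~(\ref{eom}) with transverse tetrads, and suppose that $\cG_n$ is the first non-vanishing term of $\cG$. At order $n$ the tetrad equations read $\cG_n\wedge U_0=0$ and $V_0\wedge\cG_n=0$, which contradicts (\ref{inj}). Thus Eqs.~(\ref{eom}) are equivalent to
\be\label{BFeom}
F+\lambda B=0~,\qquad DB=0~.
\ee
These are the equations of BF theory \cite{horowitz}, with deformed products (cf.~Ref.~\cite{vilar}). They are solved as follows.
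\begin{enumerate}[label=\roman*)]
\item If $\lambda\neq0$, the terms $A_n$ with $n\geq1$ are arbitrary and $B=-F/\lambda$. The second equation is the Bianchi identity.
\item If $\lambda=0$, then on a contractible region
\be\label{flat}
A=h^{-1}\star\de h~,\qquad B=h^{-1}\star\de C\star h~,
\ee
where $h$ is an invertible matrix-valued series, $h^{-1}$ is its $\star$-inverse, and $C$ is a matrix-valued one-form. Indeed, $A_0$ is flat and can be gauged away. The first remaining term $A_n$ is then closed, hence exact, and is removed by a gauge transformation $1+O(\theta^n)$. Iterating we reach $A=0$, and $B$ is closed in this gauge. The terms $h_n$ and $C_n$ with $n\geq1$ are arbitrary.
\end{enumerate}
It remains to factorize $B$, whose leading term is $U_0\wedge V_0$. Let $\wedge_p$ be the term of order $\theta^p$ in $\ws$. The general solution of $U\ws V=B$ is given recursively by
\be\label{recursion}
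(U_n,V_n)=\cR\Big(B_n-\sum_{\substack{l+m+p=n\\ l,m<n}}U_l\wedge_pV_m\Big)+\xi_n~,\qquad\xi_n\in\ker L~.
\ee
No integrability condition arises at any order.

Moreover, any transverse pair given at a point is attained by a local commutative solution. For $\lambda=0$ take constant tetrads and $A=0$. For $\lambda\neq0$ choose a connection with $F=-\lambda U_0\wedge V_0$ at that point, and solve this equation for the tetrads nearby with the implicit function theorem.

\subsection{Gauge symmetries}

The deformed map $L_\star(\delta U,\delta V)=\delta U\ws V+U\ws\delta V$ differs from $L$ by terms of order $\theta$. It therefore has the formal right inverse $\cR_\star=\cR\,[1+(L_\star-L)\cR]^{-1}$, which is a differential operator at each order. By Eq.~(\ref{BF}), the action is invariant under
\be\label{shift}
\delta A=-\lambda\,\Xi~,\qquad(\delta U,\delta V)=\cR_\star(D\Xi)+\xi~,\qquad\xi\in\ker L_\star~,
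\ee
for any matrix-valued one-form $\Xi$. Indeed $\delta B=D\Xi$, so that $\delta I=\int\tr(D\Xi\ws F)$, which is a boundary term. This is the shift symmetry of BF theory, lifted to the tetrads.

Now consider a solution of the linearization of Eqs.~(\ref{BFeom}). If $\lambda\neq0$, it has the form (\ref{shift}) with $\Xi=-\delta A/\lambda$. If $\lambda=0$, go to the gauge $A=0$ on a contractible region. Then $\delta A$ is exact and is removed by a $\star$-gauge transformation. After that $\delta B$ is exact, and we again obtain (\ref{shift}). We have proved the following.

\result{1}{For transverse tetrads and any Abelian twist, the self-dual equations (\ref{eom}) are equivalent to the BF equations (\ref{BFeom}) to all orders in $\theta$. On a contractible region, every commutative solution extends to all orders, the general extension is given by i), ii) and Eq.~(\ref{recursion}), and every solution of the linearized equations is a gauge transformation.}

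In this sense the generic sector has no local degrees of freedom. For $\beta=-i$, arbitrary functions of time such as those found in Ref.~\cite{dSS} are therefore not an artefact of the symmetry reduction.

\section{The commutative limit}\label{sec:comm}

We now set $\theta=0$, $\beta=-i$, and impose the reality conditions of Ref.~\cite{dSV}: the tetrads and the Weyl one-form $w$ are real. No other relation between the tetrads is assumed.

\subsection{Relation between the tetrads}

The two-form $\tr\cG=\de w+2\lambda\,u^I\wedge v_I$ is real. It is also self-dual, by property i) of Section~\ref{sec:alg}. In Lorentzian signature it must therefore vanish, and $\cG$ has the form (\ref{Psi}) with respect to $U$. Since $\bar\cG=-\cG$, the second tetrad equation becomes $\cG\wedge\bar V=0$. Expanding $\bar V=Q^{\mu\nu}\sigma_\mu U\sigma_\nu$ and using Eq.~(\ref{GQ}), we get
\be
\Psi_{ji}Q^{i\nu}=0~.
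\ee
Where $\det\Psi\neq0$ this gives $Q^{i\nu}=0$, and hermiticity gives $Q^{0j}=0$. Thus
\be\label{prop}
v^I=\Omega\,u^I
\ee
for a real non-vanishing function $\Omega$.

Let $\cM_1$ be the open set on which $\Psi$ is not nilpotent. We claim that $\det\Psi$ cannot vanish on an open subset of $\cM_1$. For Ricci-flat metrics this is a theorem of Brans \cite{brans}. Here $A$ is not yet known to be a Levi-Civita connection, so we give a direct argument.

On such a subset $\Psi$ would have the distinct eigenvalues $\psi$, $-\psi$ and $0$. A smooth local Lorentz transformation diagonalizes it, so that
\be
\cG=\begin{pmatrix}0&\omega_+\\\omega_-&0\end{pmatrix},\qquad
\omega_\pm=\psi\,(\Sigma^1_+\pm i\Sigma^2_+)~.
\ee
The two-forms $\omega_\pm$ are simple and $\omega_+\wedge\omega_-\neq0$. Two entries of $D\cG=0$ read
\be
A_{12}\wedge\omega_-=\omega_+\wedge A_{21}~,\qquad
\de\omega_-=(A_{11}-A_{22})\wedge\omega_-~.
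\ee
No non-zero three-form is divisible by both $\omega_+$ and $\omega_-$, so the first equation gives $A_{12}\wedge\omega_-=0$. Differentiating and using the second, we find $\de A_{12}\wedge\omega_-=0$. Since $F_{12}=\de A_{12}+(A_{11}-A_{22})\wedge A_{12}$, it follows that $F_{12}\wedge\omega_-=0$. Furthermore $\cG\wedge B=\cG\wedge U\wedge V=0$, and the $22$ entry of this equation is $\omega_-\wedge B_{12}=0$. Hence
\be
\omega_+\wedge\omega_-=(F_{12}+\lambda B_{12})\wedge\omega_-=0~,
\ee
which is a contradiction. The points with $\det\Psi\neq0$ are thus dense in $\cM_1$. By continuity, Eq.~(\ref{prop}) holds on all of $\cM_1$.

\subsection{Gravitational field equations}

Let $\epsilon$ be the sign of $\Omega$. As in Ref.~\cite{AS}, we absorb the scale factors in an effective tetrad, $E=|\Omega|^{1/2}U$. Then $B=\epsilon E\wedge\bar E$ is traceless, and $\tr\cG=0$ gives $\de w=0$.

We now use two standard facts \cite{plebanski,CDJM}. First, $D(E\wedge\bar E)=0$ holds if and only if the traceless part of $A$ is the self-dual part of the Levi-Civita connection of $E$. Second, the curvature of that connection is a self-dual two-form if and only if the metric is Einstein. In that case
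\be
F=\Big(\Psi_{ij}+\frac\Lambda6\delta_{ij}\Big)\sigma_i\Sigma^j_+(E)~,
\ee
where $\Lambda$ is the cosmological constant and $\Psi$, now referred to $E$, represents the self-dual Weyl tensor. Comparing with $F=\cG-\lambda B$, we arrive at the following statement.

\result{2}{For a real solution of the commutative self-dual theory, $\cG$ has the form (\ref{Psi}). Wherever $\Psi$ is not nilpotent,
\be\label{GR}
u^I=\mathrm{e}^{\chi}E^I~,\qquad v^I=\epsilon\,\mathrm{e}^{-\chi}E^I~,\qquad\de w=0~,
\ee
where $E^I$ is a tetrad of an Einstein metric with $\Lambda=12\epsilon\lambda$, and the traceless part of $A$ is its self-dual Levi-Civita connection. Conversely, every such Einstein metric gives a solution, for any function $\chi$ and any closed $w$.}

On $\cM_1$ the no-shear condition is therefore a consequence of the dynamics, and it holds in the stronger form $\Lambda^I{}_J=\pm\delta^I_J$. For $\epsilon=1$ we have $e^I=\cosh\chi\,E^I$, whose torsion is $T^I=\tanh\chi\,\de\chi\wedge e^I$. This reproduces the torsion found in Ref.~\cite{dSV} for $\tilde e^I=\tanh\chi\,e^I$. However, $\chi$ is removed by the symmetry $(U,V)\to(\mathrm{e}^{-\chi}U,\mathrm{e}^{\chi}V)$, and $w$ is locally pure gauge. Neither represents a physical departure from general relativity.

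\subsection{Nilpotent curvature}

The hypothesis on $\Psi$ cannot be dropped. Take an Einstein metric of Petrov type III, N or O, with $\Lambda=12\lambda$. Locally there is a null vector $n_i\neq0$ with $\Psi n=0$. Set $\nu=n_i\sigma_i$, so that $\nu^2=0$, and consider
\be
U=E+H\,\nu E\nu^\dagger~,\qquad\bar V=E-H\,\nu E\nu^\dagger~,
\ee
with $H$ an arbitrary real function. The term quadratic in $H$ drops out of $B$ because $\nu^2=0$, and the linear term vanishes by Eq.~(\ref{Kdef}). Thus $B=E\wedge\bar E$. Moreover $\cG\wedge\nu E\nu^\dagger=0$ by Eq.~(\ref{GQ}). With the Levi-Civita connection of $E$ we obtain a real solution, whose tetrads are not proportional where $H\neq0$.

\section{Perturbative expansion in $\theta$}\label{sec:pert}

We now deform the solutions (\ref{GR}), assuming $\det\Psi\neq0$. We may take $\epsilon=1$, using $(V,\lambda)\to(-V,-\lambda)$. We may also take $\chi=0$, using a $\star$-gauge transformation that preserves the hermiticity of $U$ and $V$. The background is then
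\be
U_0=E~,\qquad V_0=\bar E~,\qquad\cG_0=W=\Psi_{ij}\sigma_i\Sigma^j_+~.
\ee

\subsection{First-order equations}

At first order, the first tetrad equation and the adjugate of the second read
\be
\cG_1\wedge E+W\wedge U_1+\cS=0~,\qquad
\bar\cG_1\wedge E-W\wedge\bar V_1+\cS=0~,\qquad\cS=\{W,E\}~.
\ee
Their half-sum involves only the scalar two-form $\rho=\frac12\tr\cG_1$ and the one-form $Q=\frac12(U_1-\bar V_1)$, whose components are the first-order terms of $\tilde e^I$. It reads
\be\label{master}
\rho\wedge E+W\wedge Q+\cS=0~.
\ee
We show in the Appendix that $\cS^{00}=0$. Let $\cS_{\rm sp}=(\cS^{ij})$, and define
\be
K=\tr(Q\wedge\bar E)~,\qquad\rho_*=-\cS^{j0}\Sigma^j_++\cS^{0j}\Sigma^j_-~.
\ee
By Eqs.~(\ref{ident}), (\ref{Kdef}) and (\ref{GQ}), the left-hand side of Eq.~(\ref{master}) equals
\be\label{split}
\Big(\rho-\rho_*-\frac12\Psi K_+\Big)\wedge E+\big(2\Psi q+\cS_{\rm sp}\big)^{ij}\sigma_i\eta\,\sigma_j~.
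\ee
Here $K_+$ is the self-dual part of $K$, and $\Psi$ acts on its components in the basis $\Sigma^j_+$. The two terms are linearly independent. Hence every first-order solution has the same shear,
\be\label{shear}
q=-\frac12\Psi^{-1}\cS_{\rm sp}~.
\ee
An algebraic equation involving the Weyl tensor similarly fixes the relative perturbation of the tetrads in Ref.~\cite{AS}.

To construct solutions we take $A_0$ traceless and set
\be\label{ansatz}
U=E+Q~,\qquad V=\bar E-\bar Q~,\qquad A=A_0+a~,
\ee
with $a$ scalar. Only the fields that are odd under the charge conjugation of Ref.~\cite{AC} are then switched on. By Eq.~(\ref{barrules}), $\{E,\bar E\}$ and $\{A_0,A_0\}$ are scalar. Therefore $B_1=K+\{E,\bar E\}$ is scalar, and so is
\be\label{rho}
\cG_1=\rho=\de a+\lambda K+\lambda\{E,\bar E\}+\{A_0,A_0\}~.
\ee
Both tetrad equations then coincide with Eq.~(\ref{master}). The connection equation becomes
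\be\label{dK}
\de K=-J~,\qquad J=2\,\mathrm{Re}\tr\big(\{A_0,E\}\wedge\bar E\big)~,
\ee
and the three-form $J$ is closed. Both facts are derived in the Appendix.

On a contractible region we can choose a real $K_0$ with $\de K_0=-J$ and write $K=K_0+\de\zeta$. With $a'=a+\lambda\zeta$, the two-form in (\ref{split}) becomes
\be\label{twoform}
\rho-\rho_*-\frac12\Psi K_+=\de a'-\frac12\Psi(\de\zeta)_+-Z~,
\ee
where
\be
Z=\rho_*+\frac12\Psi(K_0)_+-\lambda K_0-\lambda\{E,\bar E\}-\{A_0,A_0\}
\ee
is known. The one-form $Q$ is recovered from $q$ and $K$ through Eq.~(\ref{Kdef}), while $Q^{00}$ is arbitrary.

\subsection{Self-dual solutions}

For $\beta=-i$ the two-form (\ref{twoform}) must vanish. Its two chiral halves give
\be\label{maxwell}
(\de a')_-=Z_-~,\qquad(\de\zeta)_+=2\,\Psi^{-1}(\de a'-Z)_+~.
\ee
The system is triangular, and each equation is solved with a Hertz potential. Let $\delta$ be the codifferential. The Hodge star intertwines $\de\delta$ and $\delta\de$, so for a two-form $\phi=\phi_\pm$ we have
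\be
(\de\delta\phi)_\pm=\frac12(\de\delta+\delta\de)\phi~.
\ee
The operator on the right is normally hyperbolic and preserves chirality. On a globally hyperbolic region, the equation $(\de\delta+\delta\de)\phi=\phi'$ therefore has a smooth solution of the same chirality for every smooth chiral source $\phi'$. This is the standard existence theorem \cite{BGP}, whose restriction to compactly supported sources is removed by finite propagation speed.

We thus solve the first of Eqs.~(\ref{maxwell}) with $a'=\delta\phi_-$, and then the second with $\zeta=\delta\phi_+$. An inhomogeneous wave equation for an Abelian connection also underlies the solutions of Ref.~\cite{DEV}.

\subsection{Reality conditions}

If the deformed tetrads are real, then $Q$ is Hermitian, and so must be the shear (\ref{shear}). To make this condition explicit, we decompose the Lie derivatives of the background tetrad as
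\be\label{LE}
\cL_\alpha E=t_\alpha E+f^i_\alpha\,\sigma_iE+f^{*i}_\alpha E\sigma_i+s^{ij}_\alpha\,\sigma_iE\sigma_j~.
\ee
The real function $t_\alpha$ is one quarter of the divergence of $X_\alpha$. The Hermitian matrix $s_\alpha$ is its shear, and $f_\alpha$ is an infinitesimal Lorentz transformation. We use the notation
\be
[f]_{jn}=\varepsilon_{jmn}f^m~,\qquad
(P\times R)_{ij}=\varepsilon_{ilm}\varepsilon_{jl'm'}P_{ll'}R_{mm'}~,
\ee
and introduce the Lorentz-covariant Lie derivative of the Weyl matrix,
\be
\dot\Psi_\alpha=X_\alpha(\Psi)+2i\big(\Psi[f_\alpha]-[f_\alpha]\Psi\big)~.
\ee
The computation in the Appendix gives
\be\label{qexplicit}
q=-\frac i2\,\cO+\frac i2\,\theta^{\alpha\beta}\Big(f_\alpha f_\beta^\dagger+i[f_\alpha]s_\beta-i\,s_\beta[f^*_\alpha]\Big)~,
\ee
with
\be\label{O}
\cO=\theta^{\alpha\beta}\Big[\Psi^{-1}\Big(\dot\Psi_\alpha s_\beta+(\Psi s_\alpha)\times s_\beta\Big)+3\,t_\alpha s_\beta\Big]~.
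\ee
Since $\theta^{\alpha\beta}$ is real and antisymmetric, the second term in Eq.~(\ref{qexplicit}) is Hermitian. Thus $q$ is Hermitian if and only if
\be\label{obstruction}
\cO+\cO^\dagger=0~.
\ee
This argument uses only Eq.~(\ref{master}). It does not rely on the ansatz (\ref{ansatz}), nor on any reality condition for the connection.

Consider a twist of rank two, with $\theta^{12}=\theta\neq0$. If $X_1$ is a Killing vector, then $t_1$, $s_1$ and $\dot\Psi_1$ vanish, and $\cO=0$. This parallels the findings of Refs.~\cite{OS,ACsol}.

In general, fix a point $x$ and two independent vectors $X_1,X_2$ at $x$. Choose a frame that is parallel at $x$, so that $(t_\alpha,f_\alpha,s_\alpha)$ are the components of $L_\alpha=\nabla X_\alpha$. Commutativity imposes only the linear condition $L_1X_2=L_2X_1$, and every such pair is realized by coordinate vector fields. On this linear space, $\cO$ is a polynomial of degree at most two. Take $L_1$ to be the identity, so that $t_1=1$ and $f_1=s_1=0$. The quadratic part of $\cO$ is then $3\theta s_2$, which is Hermitian. The condition $L_2X_1=X_2$ allows $s_2\neq0$, since we may add to $L_2$ any rank-one map that annihilates $X_1$. Hence $\cO+\cO^\dagger$ is a non-zero polynomial.

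\result{3}{Let $\beta=-i$, and consider an Einstein metric with $\Lambda=12\lambda$ and $\det\Psi\neq0$ on a contractible, globally hyperbolic region. For every Abelian twist, all the field equations (\ref{eom}) can be solved to first order in $\theta$. Every solution has the shear (\ref{qexplicit}). Its tetrads can be real only if Eq.~(\ref{obstruction}) holds at every point. For twists of rank two this condition fails, at any given point, for an open dense set of first derivatives of the twist vector fields.}

\subsection{Real Barbero-Immirzi parameter}\label{sec:realbeta}

The obstruction (\ref{obstruction}) is tied to self-duality. Let $\beta$ be real, or $1/\beta=0$. The Einstein backgrounds also solve Eqs.~(\ref{eomreal}), and we use the ansatz (\ref{ansatz}) with $Q$ Hermitian. The connection equation is again (\ref{dK}), which is compatible with a real $K$ because $J$ is real. The tetrad equations now require only that $c$ times the three-form (\ref{split}) be Hermitian, that is,
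\begin{align}
&c\,\Psi q+c^*q\,\Psi^\dagger=-\frac12\big(c\,\cS_{\rm sp}+c^*\cS_{\rm sp}^\dagger\big)~,\label{sylvester}\\
&\de\,\mathrm{Im}(c\,a')=\Theta~,\qquad
\Theta=\mathrm{Im}\Big[c\Big(\frac12\Psi(\de\zeta)_++Z\Big)\Big]~,\label{medium}
\end{align}
with $\zeta$ real. Let $\psi_i$ be the eigenvalues of $\Psi$, and assume that at a point $x$
\be\label{nonres}
c\,\psi_i+c^*\psi_j^*\neq0\qquad\text{for all } i,j~.
\ee
These numbers are the eigenvalues of the linear operator acting on $q$ in Eq.~(\ref{sylvester}). That operator commutes with Hermitian conjugation, so near $x$ there is a unique solution $q$, and it is Hermitian.

Equation (\ref{medium}) can be solved locally for $a'$ if and only if $\de\Theta=0$. This is Maxwell's equation for $\zeta$ in a medium whose constitutive tensor is built from the Weyl tensor. We first show that there is an orthonormal frame at $x$ in which
\be\label{detRe}
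\det\mathrm{Re}(c\,\Psi)\neq0~.
\ee
By (\ref{nonres}) no eigenvalue vanishes, so the Petrov type is I, D or II. For types I and D we take a principal frame, where the determinant is $\prod_i\mathrm{Re}(c\psi_i)\neq0$. For type II, a boost along the repeated principal null direction brings $\Psi$ arbitrarily close to a diagonal matrix with the same eigenvalues, and (\ref{detRe}) follows by continuity.

Assume now that the metric and the twist are analytic. Choose analytic coordinates with $\de x^I=E^I$ at $x$, and set $\zeta_0=0$. At $x$, the purely spatial components of $\Theta$ contain $\partial_0\zeta_j$ with coefficient matrix $\frac14\mathrm{Re}(c\Psi)$. The three components of $\de\Theta=0$ that involve $\de x^0$ can therefore be solved for $\partial_0^2\zeta_j$, and the Cauchy-Kovalevskaya theorem applies. As data at $x^0=0$ we take $\zeta_j=0$, and we choose $\partial_0\zeta_j$ so that the spatial components of $\Theta$ vanish there. The remaining component $(\de\Theta)_{123}$ then vanishes initially. It is independent of $x^0$ because $\de(\de\Theta)=0$, so it vanishes in a neighbourhood of $x$.

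\result{4}{Let $\beta$ be real, or $1/\beta=0$. Consider an analytic Einstein metric with $\Lambda=12\lambda$ and an analytic Abelian twist. Near every point where (\ref{nonres}) holds, all the field equations (\ref{eomreal}) have a real solution to first order in $\theta$ that reduces to the given metric at $\theta=0$.}

For type D the eigenvalues are $(2\psi,-\psi,-\psi)$, and (\ref{nonres}) reduces to $\mathrm{Re}(c\psi)\neq0$. For Kerr this holds away from hypersurfaces. For Schwarzschild it holds everywhere, for every real $\beta$.

\subsection{An example: the Schwarzschild solution}\label{sec:schw}

We take $\lambda=0$ and the twist $X_1=\partial_r$, $X_2=\partial_\vartheta$, $\theta^{12}=\theta$. This choice is common in studies of noncommutative black holes \cite{CTZ,QDE}, and neither vector is Killing. For $r>2M$ and $0<\vartheta<\pi$, with $N^2=1-2M/r$, the background is
\begin{gather}
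E^I=\big(N\de t,\ N^{-1}\de r,\ r\,\de\vartheta,\ r\sin\vartheta\,\de\varphi\big)~,\qquad
\Psi=\frac{M}{2r^3}\diag(2,-1,-1)~,\\
A_0=\frac12\sigma_1\Big(\frac{M}{r^2}\de t-i\cos\vartheta\,\de\varphi\Big)+\frac i2N\big(\sigma_2\sin\vartheta\,\de\varphi-\sigma_3\,\de\vartheta\big)~.
\end{gather}
Let $\kappa=rN'/N$. In Eq.~(\ref{LE}) we have $f_\alpha=0$ and
\be
t_1=\frac1{2r}~,\quad s_1=\frac1{2r}\diag(-1,\kappa,\kappa)~,\qquad
t_2=\frac{\cot\vartheta}4~,\quad s_2=\frac{\cot\vartheta}4\diag(-1,-1,1)~.
\ee
Equation (\ref{O}) gives
\be
\cO=\frac{3\theta\cot\vartheta}{4r}\diag(1,\,1-\kappa,\,-1-\kappa)~.
\ee
This matrix is real, and it is non-zero off the equator. Hence, with this twist, \emph{the Schwarzschild metric has no deformation with real tetrads in the self-dual theory}, even locally.

The first-order equations can be solved in closed form for both real $\beta$ and $\beta=-i$. Set $p=\theta/(4Nr)$. The matrix $\cS^{\mu\nu}$ is diagonal by Eq.~(\ref{Sfull}), so $\rho_*=0$. The other sources are
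\be
\cS_{\rm sp}=i\Psi\cO~,\quad\{E,\bar E\}=0~,\quad
\{A_0,A_0\}=\frac{2Mp}{r^3}E^0\wedge E^3~,\quad
J=-\theta\cos\vartheta\,\de t\wedge\de\vartheta\wedge\de\varphi~.
\ee
A solution is given by Eq.~(\ref{ansatz}) with $Q=\tilde e^I\sigma_I$ and
\be\label{solution}
\begin{aligned}
\tilde e^0&=pE^3+\frac{3p}\beta N\kappa\cot\vartheta\,E^0~,&\qquad
\tilde e^1&=-\frac{3p}\beta\big(E^2+N\kappa\cot\vartheta\,E^1\big)~,\\
\tilde e^3&=pE^0+\frac{6p}\beta N\cot\vartheta\,E^3~,&
\tilde e^2&=\frac{3p}\beta E^1~,\\
a&=-\frac{i\theta M}{8N^2r^3}\Big(1-\frac3{\beta^2}\Big)\vartheta\,\de r~.
\end{aligned}
\ee
To verify it, note that $q=-\cO/(2\beta)$ and
\be
K=-\theta\sin\vartheta\,\de t\wedge\de\varphi-\frac{3\theta}{\beta N^2}\,\de r\wedge\de\vartheta~,\qquad
K_+=-2p\Big(1-\frac{3i}\beta\Big)\Sigma^3_+~.
\ee
Thus $\de K=-J$. The two coefficients in (\ref{split}) are
\begin{align}
\rho-\frac12\Psi K_+&=\Big(1+\frac i\beta\Big)\frac{3Mp}{2r^3}\Big(E^0\wedge E^3-\frac1\beta E^1\wedge E^2\Big)~,\\
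2\Psi q+\cS_{\rm sp}&=\Big(1+\frac i\beta\Big)\,i\,\Psi\cO~.
\end{align}
Both vanish for $\beta=-i$, in which case $\tilde e^I$ is complex. For real $\beta$, multiplication by $c=1-i/\beta$ makes the first real and the second anti-Hermitian, as required by Eqs.~(\ref{eomreal}). In particular, $1/\beta=0$ gives a real first-order Schwarzschild solution of the complete field equations of Ref.~\cite{AC} in vacuo.

\section{Conclusions}\label{sec:concl}

We have examined the model of Ref.~\cite{dSV} with two independent tetrads. In the self-dual theory, doubling the tetrad generically removes the constraints that distinguish gravity from BF theory. The resulting sector is topological to all orders in $\theta$, and its general solution is given by Eq.~(\ref{recursion}). At $\theta=0$, real solutions with non-nilpotent curvature are exactly those of general relativity. For these solutions the relation between the tetrads need not be postulated, and torsion and non-metricity carry no physical information.

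Noncommutativity induces a shear between the tetrads, which is fixed algebraically by Eq.~(\ref{qexplicit}). For $\beta=-i$ this shear is in general complex. The usual way of recovering Lorentzian gravity, by restricting the self-dual theory to real tetrads, therefore fails already at first order, unless the twist satisfies Eq.~(\ref{obstruction}). For real $\beta$ the shear equation is replaced by its Hermitian part, and real solutions exist under the hypotheses of Result 4.

These results have definite limits. Result 1 concerns formal series of complex fields, and we do not claim that a real solution in that sector has a real extension. Results 3 and 4 concern the first order only, so further obstructions may appear at higher orders. Condition (\ref{obstruction}) has been shown to be necessary for reality, but not sufficient. Finally, we have not classified the solutions of Petrov types III and N.

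\appendix
\section{Source terms of the first-order equations}

\subsection{Vanishing of $\cS^{00}$}

By Eqs.~(\ref{ident}) and (\ref{Kdef}), $\tr(\sigma_\mu\eta\,\sigma_\nu\wedge\bar E)$ vanishes unless $\mu=\nu=0$, and $\tr(\eta\wedge\bar E)\neq0$. It is thus enough to show that $\tr(\cS\wedge\bar E)=0$. Differentiating $\bar E\wedge W=0$ gives $\bar E\wedge\cL_\alpha W=-\cL_\alpha\bar E\wedge W$. Therefore
\be\label{trS}
\tr(\cS\wedge\bar E)=\frac i2\theta^{\alpha\beta}\tr\big(\cL_\alpha\bar E\wedge W\wedge\cL_\beta E\big)=\tr\big(W\wedge\{E,\bar E\}\big)=0~,
\ee
because $\{E,\bar E\}$ is scalar and $W$ is traceless.

\subsection{The connection equation}

In the ansatz (\ref{ansatz}), the fields $Q$ and $a$ contribute $\de K$ to the first-order term of $DB$. Let $J$ be the remainder, which is obtained by inserting the undeformed fields $(E,\bar E,A_0)$. With $A_0'=-A_0^\dagger$ we have identically
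\be
DB=T\ws\bar E-E\ws T'~,
\ee
where
\be
T=\de E+A_0\ws E+E\ws A_0'~,\qquad T'=\de\bar E+A_0'\ws\bar E+\bar E\ws A_0~.
\ee
Both $T$ and $T'$ vanish at $\theta=0$, since the Levi-Civita connection is torsion-free. At first order $T_1=\{A_0,E\}+\{A_0,E\}^\dagger$, and $T'_1=-\bar T_1$ by Eq.~(\ref{barrules}). Hence
\be
J=T_1\wedge\bar E+E\wedge\bar T_1=\tr(T_1\wedge\bar E)~,
\ee
which is the real scalar form in Eq.~(\ref{dK}).

To see that $J$ is closed, we insert the undeformed fields in the identity
\be
D(DB)=(\cG\ws U)\ws V-U\ws(V\ws\cG)~.
\ee
At first order the left-hand side is $\de J$. The first-order term of $\cG\ws U$ is $Y=\rho_0\wedge E+\cS$, for a scalar two-form $\rho_0$, and that of $V\ws\cG$ is $\bar Y$. Thus
\be
\de J=Y\wedge\bar E-E\wedge\bar Y=\tr(Y\wedge\bar E)=0~,
\ee
by Eq.~(\ref{trS}) and $\tr(E\wedge\bar E)=0$.

\subsection{The shear}

Inserting Eq.~(\ref{LE}) in the Lie derivative of $E\wedge\bar E=-2\sigma_j\Sigma^j_+$, we obtain
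\be
\cL_\alpha\Sigma^j_+=2t_\alpha\Sigma^j_++2i[f_\alpha]_{jn}\Sigma^n_++2s_\alpha^{jn}\Sigma^n_-~.
\ee
It follows that
\be
\cL_\alpha W=(\Phi_\alpha)_{ij}\,\sigma_i\Sigma^j_++2(\Psi s_\alpha)_{ij}\,\sigma_i\Sigma^j_-~,\qquad
\Phi_\alpha=X_\alpha(\Psi)+2t_\alpha\Psi+2i\Psi[f_\alpha]~.
\ee
Write $\cL_\beta E=N^{\mu\nu}_\beta\sigma_\mu E\sigma_\nu$. Using Eq.~(\ref{ident}), we find
\be\label{Sfull}
\cS=\frac i2\theta^{\alpha\beta}N^{\mu\nu}_\beta\Big[(\Phi_\alpha)_{ij}\,\sigma_i\sigma_\mu\sigma_j\,\eta\,\sigma_\nu-2(\Psi s_\alpha)_{ij}\,\sigma_i\sigma_\mu\,\eta\,\sigma_j\sigma_\nu\Big]~.
\ee
We extract the coefficient of $\sigma_l\eta\,\sigma_m$ with the help of
\be
\sigma_i\sigma_n\sigma_j=\delta_{in}\sigma_j-\delta_{ij}\sigma_n+\delta_{nj}\sigma_i+i\varepsilon_{inj}~,\qquad
\tr\Phi_\alpha=0~,\qquad i\varepsilon_{ijl}(\Phi_\alpha)_{ij}=-2(\Psi f_\alpha)_l~.
\ee
The result is
\be
\begin{split}
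\cS_{\rm sp}=\frac i2\theta^{\alpha\beta}\Big[&(\Phi_\alpha+\Phi_\alpha^T)s_\beta-2\Psi f_\alpha f_\beta^\dagger\\
&-2t_\beta\Psi s_\alpha+2i[f_\beta]\Psi s_\alpha-2i\Psi s_\alpha[f^*_\beta]+2(\Psi s_\alpha)\times s_\beta\Big]~,
\end{split}
\ee
where the two lines come from the two terms of Eq.~(\ref{Sfull}). Substituting $\Phi_\alpha$ and using the antisymmetry of $\theta^{\alpha\beta}$, this becomes
\be
\cS_{\rm sp}=i\Psi\cO-i\theta^{\alpha\beta}\,\Psi\Big(f_\alpha f_\beta^\dagger+i[f_\alpha]s_\beta-i\,s_\beta[f_\alpha^*]\Big)~.
\ee
Together with Eq.~(\ref{shear}), this gives Eq.~(\ref{qexplicit}).

\end{document}
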